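\documentclass{article}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\begin{center}
{\LARGE \bf A likelihood ratio linking Brownian local times to the Bass--Burdzy flow}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Warren \cite{w} showed that a Brownian motion, viewed on the scale defined by the local time it has yet to spend, generates a Bass--Burdzy flow independent of its total local times. We give a short proof of this theorem, by recognising the martingale on which it rests as the likelihood ratio for adding an independent squared Bessel process to the local times.
\end{abstract}

\section{Introduction}

Given a real Brownian motion $B$ with $B_0=0$, and two constants $\beta_1,\beta_2$, consider the equation
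\begin{equation}
\label{flow}
X_u(y)=y+B_u+\beta_1\int_0^u{\mathbf 1}(X_v(y)\leq 0)\,dv+\beta_2\int_0^u{\mathbf 1}(X_v(y)>0)\,dv.
\end{equation}
The drift is bounded and measurable, so by Zvonkin's theorem \cite{z} there is a strong solution for each $y$, and any solution adapted to a filtration in which $B$ is a Brownian motion agrees with it almost surely. These solutions can be chosen so that every map $y\mapsto X_u(y)$ is a homeomorphism of ${\mathbb R}$. The resulting family of maps is the Bass--Burdzy flow driven by $B$, see \cite{bb} and \cite{hw}.

Warren and Yor \cite{wy} and Aldous \cite{aldous} studied Brownian motion conditioned on its local times, and Warren \cite{w} discovered that this problem leads to the flow with $(\beta_1,\beta_2)=(0,1)$. His proof depends on an exponential martingale, which he obtains by calculating a conditional expectation given all the local times. The calculation passes through Bessel bridges, a convolution identity for transition densities, and a family of changes of scale built from Sturm--Liouville equations. Other routes to results of this type have since been found. Lupu, Sabot and Tarr\`es \cite{lst} reach the parameters $(-\frac12,\frac12)$ by discrete approximation. A\"{\i}d\'ekon, Hu and Shi \cite{ahs} treat a one-parameter family containing both cases: they disintegrate a flow of squared Bessel processes, use a renewal argument to produce a L\'evy process, and then identify its parameters. Dremaux \cite{d} characterises the conditioned processes by axioms which include covariance under changes of scale, and Wang \cite{wang} proceeds through a white noise form of the Ray--Knight theorems for the flow.

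Here we return to Warren's martingale and show that it is a likelihood ratio. At any moment, the local time still to be spent is, given the past, a squared Bessel process in the space variable. Adding an independent squared Bessel process to it raises the dimension, and Girsanov's theorem supplies the density for this change. But adding to the remaining local time is the same as adding to the total local time, whichever moment we choose. Hence these densities form a martingale in the filtration enlarged by the total local time. The argument needs no transition densities, no approximation and no invariance under changes of scale. The independence and the values of $\beta_1$ and $\beta_2$ come out of it together.

The martingale itself is due to Warren, who traces it to unpublished work with Yor. The passage from it to the flow also follows \cite{w}, apart from a shorter treatment of the clock, and we give it in full. What we add is the proof in Section \ref{ratio}. A martingale which is a Radon--Nikodym derivative was used in a related spirit by Sabot and Tarr\`es \cite{st} to prove and invert the Ray--Knight identity on a graph.

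To state the theorem, take a Brownian motion $W$ with $W_0=\xi>0$, jointly continuous local times $l(t,x)$ and hitting times $T_x$. Write $M$ for its maximum on $[0,T_0]$, first attained at time $T_M$, and
\[
\lambda_t(x)=l(T_0,x)-l(t,x),\qquad 0\leq t\leq T_0,
\]
for the local time remaining at time $t$. For $0\leq t<T_M$ and $0<x<M$ put
\begin{equation}
\label{defs}
\phi_t(x)=\int_x^{W_t}\frac{dz}{\lambda_t(z)}\qquad\text{and}\qquad A_t=\int_0^t\frac{ds}{\lambda_s(W_s)^2}.
\end{equation}

\begin{theorem}[Warren]
\label{main}
Almost surely, each $\phi_t$ is a homeomorphism from $(0,M)$ onto ${\mathbb R}$, and $A_{T_M-}=\infty$. The maps $(X_u;u\geq 0)$ determined by
\[
X_{A_t}=\phi_t\circ\phi_0^{-1},\qquad 0\leq t<T_M,
\]
have the law of the Bass--Burdzy flow with $\beta_1=0$ and $\beta_2=1$, and they are independent of $(l(T_0,x);x\in{\mathbb R})$.
\end{theorem}

\section{From a martingale to the flow}

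For a non-negative step function $\delta$ on $[0,\infty)$, let ${\mathbb Q}^\delta$ denote the law of the squared Bessel process of dimension $\delta$ started from zero. This is the pathwise unique non-negative solution of
\begin{equation}
\label{besq}
dZ(x)=2\sqrt{Z(x)}\,d\gamma(x)+\delta(x)\,dx,\qquad Z(0)=0,
\end{equation}
where $\gamma$ is a Brownian motion. It does not return to zero as long as $\delta\geq 2$, and zero is absorbing where $\delta=0$; see Chapter XI of \cite{ry}. While $Z>0$, It\^o's formula gives
\begin{equation}
\label{log}
\tfrac12\,d\log Z=\frac{d\gamma}{\sqrt Z}+\Bigl(\frac{\delta}{2}-1\Bigr)\frac{dx}{Z}.
\end{equation}
We use the classical Ray--Knight theorem in the following form (Section VI.52 of \cite{rw}): for a Brownian motion started from $b>0$,
\begin{equation}
\label{rk}
(l(T_0,x);x\geq0)\text{ has law }{\mathbb Q}^{\delta_b},\qquad\text{where }\delta_b=2\cdot{\mathbf 1}_{[0,b]}.
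\end{equation}
We begin by checking that the definitions \eqref{defs} make sense.

\begin{lemma}
\label{homeo}
Almost surely, for every $t<T_M$, the set where $\lambda_t>0$ is $(0,M)$, and $\int dz/\lambda_t(z)$ diverges at both ends of this interval. Consequently $A_t$ is finite and $\phi_t$ is a decreasing homeomorphism from $(0,M)$ onto ${\mathbb R}$.
\end{lemma}
\begin{proof}
By \eqref{rk}, $\lambda_0$ is positive exactly on an open interval. This is $(0,M)$, since the occupation measure has support $[0,M]$. By the Markov property the same holds for $\lambda_t$ at all rational $t<T_M$, and then at all $t<T_M$ because $\lambda_t$ decreases in $t$.

As $\lambda_t\leq\lambda_0$, it suffices to prove divergence for $Z=\lambda_0$. By scaling, $\int_0^{\xi/2}dz/Z$ and $\int_0^{\xi}dz/Z$ have the same law. Their difference $\int_{\xi/2}^{\xi}dz/Z$ is strictly positive, so both are infinite. On the event $\int_\xi^M dz/Z<\infty$, both terms on the right of \eqref{log} have convergent integrals over $[\xi,M)$, and so $\log Z$ has a finite limit at $M$. Since $Z(M)=0$, this event is null.
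\end{proof}

The flow equation holds path by path. For $0<x<x'<M$ and $t<T_M$, the occupation formula for time-dependent integrands (Exercise VI.1.15 of \cite{ry}) gives
\begin{equation}
\label{occ}
\int_x^{x'}\Bigl(\frac1{\lambda_t(z)}-\frac1{\lambda_0(z)}\Bigr)dz
=\int_x^{x'}dz\int_0^t\frac{d_sl(s,z)}{\lambda_s(z)^2}
=\int_0^t{\mathbf 1}(x<W_s\leq x')\,dA_s.
\end{equation}
The left side equals $(\phi_t-\phi_0)(x)-(\phi_t-\phi_0)(x')$. Therefore the continuous process $(N_t;0\leq t<T_M)$ defined by
\begin{equation}
\label{ndef}
\phi_t(x)=\phi_0(x)+N_t+\int_0^t{\mathbf 1}(W_s>x)\,dA_s
\end{equation}
does not depend on $x\in(0,M)$. Since $W_s>x$ exactly when $\phi_s(x)>0$, this is \eqref{flow} with $(\beta_1,\beta_2)=(0,1)$, run on the clock $A$ and driven by $N$. Our task is to identify $N$.

Let $({\cal F}_t)$ be the filtration of $W$, and let $({\cal F}^\ast_t)$ be the usual augmentation of ${\cal F}_t\vee\sigma(\lambda_0)$. By Lemma \ref{homeo}, $M$ is ${\cal F}^\ast_0$-measurable.

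\begin{proposition}
\label{mart}
Fix $\kappa\geq1$ and $0<a<\xi<c$, and put $S=T_a\wedge T_c$. The process equal to
\[
\exp\bigl\{-\kappa N_{t\wedge S}-\tfrac12\kappa^2A_{t\wedge S}\bigr\},\qquad t\geq0,
\]
on the event $\{c<M\}$, and to zero elsewhere, is an ${\cal F}^\ast_t$-martingale.
\end{proposition}

We prove this in the next section, after deducing the theorem from it.

\begin{proof}[Proof of Theorem \ref{main}]
Choose constants $a_n\in(0,\xi)$ decreasing to $0$, and rational-valued measurable functions $c_n$ of $M$ which lie in $(\xi,M)$ and increase to $M$. The ${\cal F}^\ast_t$-stopping times $S_n=T_{a_n}\wedge T_{c_n}$ satisfy $S_n<T_M$ and $S_n\uparrow T_M$. Take $a=a_n$ in Proposition \ref{mart}, multiply by the indicator of $\{c_n=c\}\in{\cal F}^\ast_0$, and sum over rational $c$. The cases $\kappa=1$ and $\kappa=2$ show that
\[
U=e^{-N-A/2}\qquad\text{and}\qquad U^2e^{-A}
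\]
are martingales when stopped at $S_n$. The finite variation part of the second is $\int e^{-A}(d[U]-U^2dA)$, and so $d[U]=U^2dA$. Hence
\[
N=-\log U-\tfrac12A=-\int\frac{dU}{U},
\]
stopped at $S_n$, is a continuous local martingale with quadratic variation $A_{t\wedge S_n}$.

For $u\geq0$ let $\alpha_u=\inf\{t<T_M:A_t>u\}$, with $\alpha_u=T_M$ if there is no such $t$. Doob's inequality, applied up to $\alpha_u\wedge S_n$, gives as $n\to\infty$
\[
{\mathbb E}\Bigl[\sup_{t<\alpha_u}N_t^2\Bigr]\leq4u,\qquad u>0.
\]
But $N$ is unbounded on $[0,T_M)$, because \eqref{ndef} with $x=c$ gives $N_{T_c}=-\phi_0(c)$, which tends to infinity as $c\uparrow M$. So $\alpha_u<T_M$ almost surely for every $u$. Thus $A_{T_M-}=\infty$, and $\alpha$ is the continuous inverse of $A$.

Put $B_u=N_{\alpha_u}$ and ${\cal G}_u={\cal F}^\ast_{\alpha_u}$. By optional stopping, $B_u$ and $B_u^2-u$ are ${\cal G}_u$-martingales when stopped at the times $A_{S_n}$, which increase to infinity. L\'evy's theorem shows that $B$ is a ${\cal G}_u$-Brownian motion. In particular it is independent of ${\cal G}_0$, and so of $\lambda_0=l(T_0,\cdot)$.

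Finally, take $x=\phi_0^{-1}(y)$ and $t=\alpha_u$ in \eqref{ndef}. We find that the ${\cal G}_u$-adapted process $X_u(y)$ satisfies
\[
X_u(y)=y+B_u+\int_0^u{\mathbf 1}(X_v(y)>0)\,dv.
\]
By Zvonkin's theorem, $X$ almost surely agrees with the Bass--Burdzy flow driven by $B$ at every rational $y$, and so at every $y$ by continuity. Being a function of $B$, it is independent of $l(T_0,\cdot)$.
\end{proof}

\section{The martingale as a likelihood ratio}
\label{ratio}

Fix $\kappa$, $a$ and $c$ as in Proposition \ref{mart}, and let $Y$ have law ${\mathbb Q}^{\eta}$, where $\eta=2\kappa\cdot{\mathbf 1}_{[a,c]}$. Recall the additivity property of Shiga and Watanabe \cite{sw}, obtained by adding two copies of \eqref{besq}: the sum of independent processes with laws ${\mathbb Q}^{\delta}$ and ${\mathbb Q}^{\eta}$ has law ${\mathbb Q}^{\delta+\eta}$.

For $b\in[a,c]$ and a continuous non-negative path $Z$, set
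\begin{equation}
\label{ddef}
D(b,Z)=\Bigl(\frac{Z(c)}{Z(a)}\Bigr)^{\kappa/2}
\exp\left\{\kappa\int_b^c\frac{dz}{Z(z)}-\frac{\kappa^2}{2}\int_a^c\frac{dz}{Z(z)}\right\}
\end{equation}
if $Z>0$ throughout $[a,c]$, and $D(b,Z)=0$ otherwise. The next lemma is a form of the familiar absolute continuity between Bessel processes of different dimensions, for which see Pitman and Yor \cite{py}.

\begin{lemma}
\label{add}
Let $b\in[a,c]$, and let $Z$ have law ${\mathbb Q}^{\delta_b}$ and be independent of $Y$. For every non-negative measurable function $f$ of the path,
\[
{\mathbb E}\bigl[D(b,Z)f(Z)\bigr]={\mathbb E}\bigl[f(Z+Y)\bigr].
\]
\end{lemma}
\begin{proof}
By additivity, we must show that ${\mathbb Q}^{\delta_b+\eta}=D(b,\cdot)\,{\mathbb Q}^{\delta_b}$. Let $Z$ solve \eqref{besq} with $\delta=\delta_b$. Put $\rho=\inf\{x\in[a,c]:Z(x)\leq\epsilon\}$, where $\epsilon>0$ and $\inf\emptyset=\infty$, and weight the probability measure by
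\[
\exp\left\{\kappa\int_a^{c\wedge\rho}\frac{d\gamma}{\sqrt Z}-\frac{\kappa^2}{2}\int_a^{c\wedge\rho}\frac{dz}{Z}\right\}.
\]
The integrands are bounded, so Girsanov's theorem applies, and $Z$ acquires the extra drift $2\kappa$ on $[a,c\wedge\rho]$. Up to $\rho$ it therefore solves \eqref{besq} with $\delta=\delta_b+\eta$. By uniqueness, its weighted law agrees with ${\mathbb Q}^{\delta_b+\eta}$ on the event $\{\rho=\infty\}$. On this event \eqref{log} gives
\[
\int_a^c\frac{d\gamma}{\sqrt Z}=\frac12\log\frac{Z(c)}{Z(a)}+\int_b^c\frac{dz}{Z},
\]
so the weight equals $D(b,Z)$. Letting $\epsilon\downarrow0$, we see that the two measures agree on the set of paths which are positive throughout $[a,c]$. Neither charges the complement, since $D$ vanishes there and $\delta_b+\eta\geq2$ on $[0,c]$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mart}]
Put $D_t=D(W_{t\wedge S},\lambda_{t\wedge S})$. This process is ${\cal F}^\ast_t$-adapted, because
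\begin{equation}
\label{split}
\lambda_0=l(t\wedge S,\cdot)+\lambda_{t\wedge S}.
\end{equation}
If $c\geq M$ then $\lambda_0(c)=0$, and $D_t=0$ for all $t$. If $c<M$ then $D_0>0$ and $S<T_M$. In this case, for $t\leq S$, the values $\lambda_t(a)$ and $\lambda_t(c)$ stay constant, while \eqref{ndef} with $x=c$ and \eqref{occ} with $(x,x')=(a,c)$ read
\[
N_t=\int_\xi^c\frac{dz}{\lambda_0(z)}-\int_{W_t}^c\frac{dz}{\lambda_t(z)},\qquad
A_t=\int_a^c\frac{dz}{\lambda_t(z)}-\int_a^c\frac{dz}{\lambda_0(z)}.
\]
Substituting in \eqref{ddef}, we obtain
\[
D_t/D_0=\exp\bigl\{-\kappa N_{t\wedge S}-\tfrac12\kappa^2A_{t\wedge S}\bigr\}\qquad\text{on }\{c<M\}.
\]
The factor ${\mathbf 1}(c<M)/D_0$ is non-negative and ${\cal F}^\ast_0$-measurable, and the process in the proposition has a bounded initial value. So it is enough to prove that $(D_t)$ is a martingale.

Let $g$ be a bounded, non-negative, measurable function of the path, and define $\hat g(\ell)={\mathbb E}[g(\ell+Y)]$. Condition on ${\cal F}_{t\wedge S}$. The first term on the right of \eqref{split} is then known. By the strong Markov property and \eqref{rk}, the second has law ${\mathbb Q}^{\delta_b}$ with $b=W_{t\wedge S}\in[a,c]$. Lemma \ref{add}, applied to $f(Z)=g(l(t\wedge S,\cdot)+Z)$, yields
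\begin{equation}
\label{key}
{\mathbb E}\bigl[D_t\,g(\lambda_0)\,\big|\,{\cal F}_{t\wedge S}\bigr]={\mathbb E}\bigl[\hat g(\lambda_0)\,\big|\,{\cal F}_{t\wedge S}\bigr].
\end{equation}
The random variable $\hat g(\lambda_0)$ does not depend on $t$, and this is what gives the martingale property.

Indeed, $g=1$ shows that ${\mathbb E}[D_t]=1$. Let $s<t$ and $\Gamma\in{\cal F}_s$. The event $\Gamma'=\Gamma\cap\{s<S\}$ belongs to ${\cal F}_{s\wedge S}\subset{\cal F}_{t\wedge S}$, so using \eqref{key} at both times,
\[
{\mathbb E}\bigl[D_t\,g(\lambda_0){\mathbf 1}_{\Gamma'}\bigr]={\mathbb E}\bigl[\hat g(\lambda_0){\mathbf 1}_{\Gamma'}\bigr]={\mathbb E}\bigl[D_s\,g(\lambda_0){\mathbf 1}_{\Gamma'}\bigr].
\]
Since $D_t=D_s$ on $\{S\leq s\}$, the outer terms remain equal with $\Gamma$ in place of $\Gamma'$. The monotone class theorem now gives ${\mathbb E}[D_t\,|\,{\cal F}_s\vee\sigma(\lambda_0)]=D_s$. As $(D_t)$ is continuous, it remains a martingale in the usual augmentation $({\cal F}^\ast_t)$.
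\end{proof}

\end{document}
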